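\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\D{\Delta}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand{\vac}{{\bf 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Central charges and traces in conformal embeddings]{Central charges and traces in equal rank conformal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g^0$ be a maximal equal rank reductive subalgebra of a simple Lie algebra $\g$. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e showed that the Sugawara vectors of $\g^0$ and $\g$ agree in the simple affine vertex algebra $V_k(\g)$ exactly when their central charges agree. We give a short self-contained proof. The difference of the two vectors is detected by an operator on $\g$, the difference of the central charges is proportional to its trace, and symmetry forces the operator to be a multiple of a projection.
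\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra and $\g^0$ a reductive subalgebra of the same rank. Away from critical levels, the Sugawara construction attaches to them two vectors $\omega_\g$, $\omega_{\g^0}$ of the simple affine vertex algebra $V_k(\g)$.

\begin{defi}
The embedding $\g^0\subset\g$ is \emph{conformal at level $k$} if $\omega_{\g^0}=\omega_\g$ in $V_k(\g)$.
\end{defi}

This note concerns the following question: does equality of the two central charges force the embedding to be conformal?

At positive integer levels it does, by unitarity, and the classifications of the 1980s \cite{SW}, \cite{AGO} rest on this fact. At other levels it need not (see Remark \ref{nonmax}). Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e proved that the answer is positive at all noncritical levels when $\g^0$ is maximal \cite[Theorem 3.1]{AKMPP}. Their theorem is an input to the classification of all equal rank conformal embeddings in \cite[\S 4]{AKMPP2}. A later central charge criterion \cite[Theorem 3.1]{AMP} concerns the subalgebra generated by the entire weight one space, so it does not cover this situation.

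The proof in \cite{AKMPP} verifies a numerical criterion of Adamovi\'c and Per\v{s}e \cite{AP}. It uses the classifications of maximal equal rank subalgebras and of finite order automorphisms to present $\g^0$ as the fixed points of an automorphism of order $2$, $3$ or $5$. For orders $2$ and $3$, the Casimir eigenvalues of the simple ideals of $\g^0$ are obtained from Dynkin index formulas \cite{P}, and the center is treated by a separate calculation. For order $5$, the level is found explicitly and a further result of \cite{P} is applied.

We reprove the theorem (Theorem \ref{main}) without finding any of these eigenvalues. Let $\p$ be the orthocomplement of $\g^0$, and consider the operator $T\colon x\mapsto x_{(1)}(\omega_\g-\omega_{\g^0})$ on $\g$. It kills $\g^0$, and it vanishes exactly when the embedding is conformal. One commutator computation gives
\[
c_\g-c_{\g^0}=\frac{k}{k+h^\vee}\,\tr T
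\]
(Lemma \ref{trace}). The automorphisms of $\g$ preserving $\g^0$ commute with $T$, and they permute the irreducible summands of $\p$ transitively (Lemma \ref{trans}). Hence $T$ is a scalar on $\p$, and a traceless scalar is zero.

Both lemmas are proved from textbook material. The list of maximal subalgebras is not needed, and the classification of root systems enters only through the observation \eqref{marks} on highest roots. The ingredients have antecedents, which are credited next to each lemma; the contribution of this note is the observation that together they replace all the computations.

\section{Setup and two lemmas}
\subsection{Notation}\label{notation}
Fix a Cartan subalgebra $\h$ of $\g$ contained in $\g^0$, and let $\D_0\subset\D$ be the root systems of $\g^0\subset\g$. Recall that a subalgebra containing $\h$ is reductive exactly when its set of roots is stable under $-1$. We call $\g^0$ \emph{maximal} if it is maximal among the proper reductive subalgebras of $\g$.

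The invariant form $(\cdot,\cdot)$ is normalized so that long roots have square length $2$. The Killing form is then $2h^\vee(\cdot,\cdot)$, with $h^\vee$ the dual Coxeter number. There is an orthogonal decomposition
\[
\g=\g^0_0\oplus\g^0_1\oplus\dots\oplus\g^0_t\oplus\p,
\]
where $\g^0_0$ is the center of $\g^0$ and $\g^0_1,\dots,\g^0_t$ are its simple ideals. The index $j=0$ is omitted when the center is zero. Choose an orthonormal basis $B=B_0\cup\dots\cup B_t\cup B_\p$ of $\g$ adapted to this decomposition. Let $\pi_j$ be the orthogonal projection of $\g$ onto $\g^0_j$, and put $C_j=\sum_{u\in B_j}(\ad u)^2\in\operatorname{End}\g$. This Casimir operator acts on $\g^0_j$ by a scalar $2\eta_j$, and on $\g^0_i$, $i\ne j$, by zero.

For $k\in\C$, the vertex algebra $V_k(\g)$ is the irreducible module for the relations
\begin{equation}\label{comm}
[x_{(m)},y_{(n)}]=[x,y]_{(m+n)}+mk\,\delta_{m,-n}(x,y)\qquad(x,y\in\g)
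\end{equation}
generated by a vector $\vac$ with $x_{(n)}\vac=0$ for $n\ge0$. It is graded by the nonnegative integers, with $\vac$ in degree $0$ and $x_{(n)}$ of degree $-n$. If $k\neq0$, the map $x\mapsto x_{(-1)}\vac$ is injective, since $y_{(1)}x_{(-1)}\vac=k(x,y)\vac$. If $k=0$, then $V_k(\g)=\C\vac$.

Call $k$ \emph{noncritical} if $k+h^\vee$ and all $k+\eta_j$ are nonzero. This is the condition for the Sugawara vectors to exist, and we assume it throughout. These vectors and their central charges are
\begin{align}
\omega_\g&=\sum_{u\in B}\frac{u_{(-1)}^2\vac}{2(k+h^\vee)},
& c_\g&=\frac{k\dim\g}{k+h^\vee},\label{sug}\\
\omega_{\g^0}&=\sum_j\sum_{u\in B_j}\frac{u_{(-1)}^2\vac}{2(k+\eta_j)},
& c_{\g^0}&=\sum_j\frac{k\dim\g^0_j}{k+\eta_j}.\label{sug0}
\end{align}
In \cite{AKMPP} each simple ideal carries its own normalized form. If $(\cdot,\cdot)$ restricts to $d_j$ times that form, then $\g^0_j$ has level $k_j=d_jk$ and dual Coxeter number $h_j^\vee=d_j\eta_j$. The factors $d_j$ cancel, so the definitions there agree with \eqref{sug0}.

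\subsection{A trace formula for central charges}
Define $T\in\operatorname{End}\g$ by
\begin{equation}\label{T}
T=\mathrm{Id}-\sum_j\frac{C_j+2k\pi_j}{2(k+\eta_j)}.
\end{equation}
Part (1) of the next lemma is the criterion of \cite{AP}, with essentially the original proof. Part (2) reflects the fact that both $T$ and the central charge depend linearly on the coefficients of a quadratic Virasoro vector. This linearity is familiar from the general affine-Virasoro construction, see \cite[\S 2]{HKOC}.

\begin{lemma}\label{trace}
Assume $k\ne0$. Then
\begin{enumerate}
\item $\omega_\g=\omega_{\g^0}$ in $V_k(\g)$ if and only if $T=0$;
\item $(k+h^\vee)(c_\g-c_{\g^0})=k\tr T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in B$ let $\lambda_u$ be the coefficient of $u_{(-1)}^2\vac$ in \eqref{sug} minus its coefficient in \eqref{sug0}, and define $T_u\in\operatorname{End}\g$ by $T_ux=[u,[u,x]]+2k(u,x)u$. We have $\sum_{u\in B}T_u=2(k+h^\vee)\mathrm{Id}$ and $\sum_{u\in B_j}T_u=C_j+2k\pi_j$. Therefore
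\begin{equation}\label{three}
\nu:=\omega_\g-\omega_{\g^0}=\sum_{u\in B}\lambda_uu_{(-1)}^2\vac,\qquad
T=\sum_{u\in B}\lambda_uT_u,\qquad
c_\g-c_{\g^0}=2k\sum_{u\in B}\lambda_u.
\end{equation}
Since $\tr(\ad u)^2=2h^\vee(u,u)$, every $T_u$ has trace $2(k+h^\vee)$. This proves (2).

By \eqref{comm}, for $x\in\g$,
\[
x_{(1)}u_{(-1)}^2\vac=(T_ux)_{(-1)}\vac,\qquad
x_{(2)}u_{(-1)}^2\vac=k([x,u],u)\vac=0,
\]
and higher modes give zero for degree reasons. Thus $x_{(1)}\nu=(Tx)_{(-1)}\vac$, and $x_{(n)}\nu=0$ for $n\ge2$. In particular $\nu=0$ implies $T=0$. Conversely, if $T=0$, all positive modes kill $\nu$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule generated by $\nu$ then lies in degrees $\ge2$. As $V_k(\g)$ is irreducible, $\nu=0$.
\end{proof}

\subsection{Root lattices and the summands of $\p$}
Let $Q$ be the root lattice of $\g$, $E$ its real span, $Q^\vee\subset E$ the coroot lattice and $W$ the Weyl group. Choose simple roots $\alpha_i$, let $\{\varpi_i\}$ be the dual basis of $E$, and let $\theta=\sum_in_i\alpha_i$ be the highest root. We use three standard facts.

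First, every automorphism $w$ of $\D$ lifts to an automorphism of $\g$ which preserves $\h$ and maps each root space $\g_\alpha$ to $\g_{w\alpha}$ \cite[\S 14.2]{H}. Second, every orbit of $W\ltimes Q^\vee$ in $E$ meets the alcove
\[
A=\{y\in E\mid (y,\alpha_i)\ge0\text{ for all }i,\ (y,\theta)\le1\},
\]
a simplex with vertices $0$ and $\varpi_i/n_i$ \cite[Ch.~VI, \S 2]{B}. Third,
\begin{equation}\label{marks}
\text{no integer $m\ge5$ occurs twice among the $n_i$.}
\end{equation}
Indeed, the $n_i$ are $2,3,4,6,5,4,3,2$ in type $E_8$, and are at most $4$ in all other types \cite[Planches I--IX]{B}.

The following lemma is not new. Its compact counterpart belongs to the theory of isotropy irreducible spaces \cite{Wo}, \cite{WZ}. The irreducibility statement in the first step of the proof can be found in \cite{Ko}, and the use of alcove vertices in the last step goes back to \cite{BdS}. A closely related conjugacy statement for pseudo-Levi subgroups appears in \cite{So}. We give a direct proof that uses none of these works.

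\begin{lemma}\label{trans}
If $\g^0$ is maximal, then the automorphisms of $\g$ preserving $\g^0$ permute the irreducible summands of the $\g^0$-module $\p$ transitively.
\end{lemma}

\begin{proof}
Put $Q_0=\Z\D_0$ and $\Gamma=Q/Q_0$. For $a\in\Gamma$, let $\g(a)$ be the sum of the weight spaces of $\g$ whose weights lie in the coset $a$. This is a grading of $\g$. Let $S=\{a\ne0\mid\g(a)\ne0\}$.

\smallskip
\emph{Step 1: $\g(0)=\g^0$, and the irreducible summands of $\p$ are the $\g(a)$, $a\in S$.}
Consider the list formed by $\g^0$ and the irreducible summands of $\p$. The weights of each member lie in a single coset of $Q_0$, so it suffices to show that two different members $U,U'$ give different cosets. Suppose not, and choose weights $\beta$ of $U$ and $\gamma$ of $U'$ such that
\[
\gamma-\beta=\delta_1+\dots+\delta_r,\qquad\delta_i\in\D_0,
\]
with $r$ as small as possible. Root spaces are one-dimensional and $\h\subset\g^0$, so $\gamma\ne\beta$. Hence $(\gamma-\beta,\delta_i)>0$ for some $i$, and so $(\gamma,\delta_i)>0$ or $(\beta,\delta_i)<0$. By $sl(2)$-theory, $\gamma-\delta_i$ is a weight of $U'$ or $\beta+\delta_i$ is a weight of $U$. Either contradicts the minimality of $r$.

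\smallskip
\emph{Step 2: every $a\in S$ generates $\Gamma$.}
The subalgebra $\sum_{n\in\Z}\g(na)$ is reductive and strictly contains $\g^0$, so it equals $\g$. Thus the coset of every root is a multiple of $a$.

\smallskip
\emph{Step 3: for $a,b\in S$, some automorphism $w$ of $\D$ satisfies $wQ_0=Q_0$ and $wa=b$.}
This finishes the proof, since a lift of $w$ preserves $\g(0)$ and maps $\g(a)$ to $\g(b)$.

If $b=\pm a$, take $w=\pm1$. Otherwise the cyclic group $\Gamma$ has a generator different from $\pm a$, so it has finite order $m\ge5$. Let $\chi_a\colon Q\to\R/\Z$ be the homomorphism with kernel $Q_0$ and value $1/m$ on $a$, and define $\chi_b$ likewise. Write $\chi_a=(x,\cdot)\bmod\Z$ with $x\in E$. Since $(Q^\vee,Q)\subset\Z$, the homomorphism $\chi_a$ is $W$-conjugate to $(y,\cdot)\bmod\Z$ for some $y\in A$.

If $\beta$ is a positive root with $(y,\beta)\in\Z$, then either $(y,\beta)=0$ or $(y,\beta)=(y,\theta)=1$. Accordingly $\beta$ or $\theta-\beta$ is a sum of simple roots orthogonal to $y$. So $\beta$ lies in the span of the normals to the walls of $A$ through $y$. Such roots $\beta$ span $E$, because $Q_0$ has finite index in $Q$. Hence $y$ is a vertex of $A$, and $y\neq0$ as $\chi_a\ne0$.

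Thus $y=\varpi_i/n_i$ for some $i$, and $n_i=m$ since both numbers equal the order of the image of $\chi_a$. By \eqref{marks}, $y$ depends only on $m$. The same applies to $\chi_b$, so $\chi_a=\chi_b\circ w$ for some $w\in W$. Comparing the fibers over $0$ and $1/m$ gives $wQ_0=Q_0$ and $wa=b$.
\end{proof}

\section{The central charge criterion}

\begin{theorem}[{\cite[Theorem 3.1]{AKMPP}}]\label{main}
Suppose that $\g^0$ is a maximal equal rank reductive subalgebra of the simple Lie algebra $\g$, and let $k\in\C$ be noncritical. Then $\omega_{\g^0}=\omega_\g$ in $V_k(\g)$ if and only if $c_{\g^0}=c_\g$.
\end{theorem}

\begin{proof}
If $k=0$, both vectors and both central charges vanish. Let $k\ne0$.

By \eqref{T}, $T$ is zero on $\g^0$ and commutes with $\ad\g^0$. In particular it preserves every root space, hence every irreducible summand of $\p$. By Schur's lemma it is a scalar on each summand.

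An automorphism of $\g$ preserving $\g^0$ is an isometry which permutes the ideals $\g^0_j$. It therefore permutes the terms of the sum in \eqref{T}, and so commutes with $T$. By Lemma \ref{trans}, $T$ acts on all of $\p$ by a single scalar $\tau$, and $\tr T=\tau\dim\p$. Now Lemma \ref{trace} gives
\[
c_{\g^0}=c_\g\iff\tr T=0\iff T=0\iff\omega_{\g^0}=\omega_\g.\qedhere
\]
\end{proof}

\begin{rem}\label{nonmax}
Without maximality, $T$ can be traceless and nonzero. Let $\g=sl(4)$ and $\D_0=\{\pm(\epsilon_1-\epsilon_2)\}$, so that $\g^0$ has a two-dimensional center. At $k=-8/5$, both $c_\g=\frac{15k}{k+4}$ and $c_{\g^0}=\frac{3k}{k+2}+2$ equal $-10$. However, $T$ acts on the root space of $\epsilon_3-\epsilon_4$ by $1-1/k\ne0$, so the embedding is not conformal.
\end{rem}

\end{document}
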